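# KNOT GROUPS OF CONTRACTIBLE 4-MANIFOLDS AND GROUPS OF HOMOLOGY 4-SPHERES

Claude

*Autonomous unpublished manuscript*

**Abstract** Any perfect group with a balanced presentation is shown to begin a sequence of knot groups of a single contractible 4-manifold in $S^4$. The $k$th of these has deficiency $-k$ and is the group of no closed 4-manifold with second Betti number less than $2k$. On the other hand, the group of an aspherical homology 4-sphere is never such a knot group. Thus both implications of a conjecture of Livingston are false. It is also proved that a non-trivial knot group of a Mazur manifold with a highly twisted 2-handle needs many generators.

## 1. Introduction

When a compact contractible 4-manifold $M$ is embedded smoothly in $S^4$ its complement is acyclic, but it need not be simply connected. Any group arising as $\pi_1(S^4-M)$ will be called a *complement group*. Lickorish [13] proved that every perfect group with a finite balanced presentation is a complement group, for a manifold $M$ such that $M\times I$ is a 5-ball. By tying local 2-knots in the 2-handles of $M$, Livingston [14], [15] obtained infinitely many embeddings of one manifold, and complement groups of arbitrarily negative deficiency. An account of these constructions is in [10].

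All those groups are also fundamental groups of homology 4-spheres. Livingston showed that in dimensions above four the complement groups are exactly the groups of homology spheres. He conjectured [15, Conjecture 7.1] that this holds in dimension four as well, and noted that neither inclusion was known. Both inclusions will here be disproved.

For a finitely presented perfect group $G$, let $b(G)$ be the least second Betti number of a closed topological 4-manifold with fundamental group $G$. Then $b(G)+2$ is the invariant of Hausmann and Weinberger [8], and $b(G)=0$ precisely when $G$ is the group of a homology 4-sphere. Given a presentation with $g$ generators and $r$ relators, surgery on $r$ circles in the connected sum of $g$ copies of $S^1\times S^3$ produces a smooth manifold with group $G$ and second Betti number $2(r-g)$. Hence, if $\operatorname{def}G$ is the greatest possible value of $g-r$,
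$$b(G)\le -2\operatorname{def}G. \tag{1}$$

Theorem 3 strengthens Lickorish's theorem. The manifold that realises a given balanced perfect group can be chosen to have also, for every $k$, a knot group with deficiency $-k$ and with $b=2k$. By (1), these groups are as far from being groups of homology spheres as their deficiencies allow. In the other direction, Theorem 4 gives an inequality, sharp for torsion-free groups, that holds for every non-trivial complement group and fails for the group of every aspherical homology 4-sphere. Both counter-examples are valid whether the conjecture is read smoothly or topologically. Finally, Theorem 7 shows that the choice of $M$ in such realisation theorems is severely restricted: there are Mazur manifolds, other than the ball, for which no embedding of Lickorish's kind has non-trivial group.

Several ideas are borrowed. The manifold of Theorem 1 is an instance of [14, Observation 3], and it is re-embedded by the rim surgery of Fintushel and Stern [6], with a twist as in [11]. The estimate in Lemma 2 is of a kind familiar in work on the Hausmann–Weinberger invariant (see [12]), as is the use of $L^2$-Betti numbers [5]. Theorem 4 refines [15, Lemma 6.1] by taking account of the boundary. The linear growth of $\rho$-invariants with a surgery coefficient was used by Cha [2] for abelian quotients; Lemma 6 deals with all quotients at once.

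Two problems are not solved here. No characterisation of complement groups is offered in place of the conjecture. Nor is it decided whether every Mazur manifold other than the ball has an embedding with non-simply connected complement (see the questions in [14] and [18]).

## 2. Aspherical complements for a Mazur manifold

A *Mazur manifold* is formed from $S^1\times B^3$ by adding one 2-handle along a circle that generates the fundamental group. It is contractible, and its product with $I$ is a 5-ball because the two handles then cancel [17]. It therefore embeds in $S^4$, the boundary of that ball, with contractible complement.

Knot exteriors are aspherical, and the following theorem of Whitehead [20] will be used twice. If two aspherical complexes are joined along a connected aspherical complex whose fundamental group injects into both, the result is aspherical and its group is the amalgamated free product.

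**Theorem 1.** *There is a Mazur manifold $M$ which has, for each $k\ge0$, a smooth embedding in $S^4$ such that the closure $X_k$ of the complement is aspherical. The group $G_k=\pi_1(X_k)$ has generators $m,x,y,u_1,\dots,u_k$ and the $2k+3$ relations*
$$mxm=xmx,\qquad mym=ymy,\qquad x^4(my)^3=y^9,$$
$$mu_imu_im=u_imu_imu_i,\qquad \ell u_i=u_i\ell\qquad(1\le i\le k),$$
*where $\ell=(mx)^3(my)^3$.*

*Proof* Let $J\subset S^3$ be the sum of two copies of the same trefoil. Its exterior $E$ is the union, along a meridional annulus, of trefoil exteriors $E_1$ and $E_2$ with groups
$$T_1=\langle m,x: mxm=xmx\rangle,\qquad T_2=\langle m,y: mym=ymy\rangle .$$
The central elements $(mx)^3$ of $T_1$ and $(my)^3$ of $T_2$ are longitudes, with non-zero framing, of the two trefoils. So, with suitable labelling, $m$ and $\ell$ form a basis of $\pi_1(\partial E)$. Write the closure of $S^3-E$ as $S^1\times 2D^2$, where $2D^2$ is the disc of radius 2, in such a way that the $S^1$ factor represents $\ell$ on the boundary.

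Choose a simple closed curve $\alpha$ in the interior of $E$ representing $r=x^4(my)^3y^{-9}$. Crossing changes of $\alpha$ with itself do not alter its homotopy class in $E$, so $\alpha$ can be taken to be unknotted in $S^3$. Its linking number with $J$ is $4+6-9=1$. Regard $S^4$ as
$$B^4_-\cup (S^3\times[-1,1])\cup B^4_+ ,$$
and let $U$ be a thin tubular neighbourhood of an unknotted disc in $B^4_+$ bounded by $\alpha\times\{1\}$. Define
$$M=B^4_-\ \cup\ (S^1\times D^2\times[-1,1])\ \cup\ \overline{B^4_+-U},$$
where $D^2$ is the unit disc and corners are rounded.

The third piece is a copy of $S^1\times B^3$. Cutting $S^1$ into two arcs divides the second piece into a 1-handle, which joins the other two pieces, and a 2-handle. The attaching circle of this 2-handle is homotopic to $J\times\{1\}$. That is a generator of $\pi_1(S^1\times B^3)$, since the linking number is one. Thus $M$ is a Mazur manifold.

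Let $K_k$ be the sum of $k$ copies of the $(2,5)$ torus knot. Choose an embedding $f_k$ of $D^2\times[-1,1]$ in the 3-ball $2D^2\times[-1,1]$ that is the inclusion near the two ends, that otherwise avoids the boundary, and that ties the knot $K_k$ in the core. The closure $C_k$ of the complement of its image is the exterior of $K_k$, and $\partial(2D^2)\times[-1,1]$ is a meridional annulus in $\partial C_k$. Embed $M$ by the map $1\times f_k$ on the second piece and by inclusion on the other two. Then
$$X_k=Z\cup(S^1\times C_k),\qquad\text{where}\quad Z=(E\times[-1,1])\cup U, \tag{2}$$
and the two parts meet in $\partial E\times[-1,1]$. In $S^1\times C_k$ the element $\ell$ is represented by the $S^1$ factor and $m$ by a meridian of $K_k$.

The space $Z$ is homotopy equivalent to $E$ with a 2-cell attached along $r$, and
$$\pi_1(C_k)=\langle m,u_1,\dots,u_k: mu_imu_im=u_imu_imu_i\ \ (1\le i\le k)\rangle. \tag{3}$$
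The Van Kampen theorem now gives the stated presentation, as $\ell$ already commutes with $m$ in $\pi_1(E)$.

To prove asphericity, consider the matrices
$$A(t)=\begin{pmatrix}t&1\\0&t^{-1}\end{pmatrix},\qquad B(t)=\begin{pmatrix}t^{-1}&0\\-1&t\end{pmatrix}.$$
For every $t\neq 0$ they satisfy
$$ABA=BAB,\qquad (AB)^3=-I. \tag{4}$$
With $t=1$ they give actions of $T_1$ and $T_2$ on the Riemann sphere. In these, $m$ acts as $z\mapsto z+1$. The elements $x^4$ and $y^9(my)^{-3}$ act as $z\mapsto z/(1-nz)$, with $n=4$ and $n=9$ respectively. Every non-zero power of the first map sends $\{|z|<\frac12\}$ into $\{|z|>\frac12\}$. For $n\ge4$ every non-zero power of the second map does the reverse. By the ping-pong lemma, the subgroups
$$\langle m,\ x^4\rangle\subset T_1\qquad\text{and}\qquad\langle m,\ y^9(my)^{-3}\rangle\subset T_2$$
are free on the generators shown. Identify each with the group $F$ of a wedge of two circles.

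The double mapping cylinder of the resulting maps, from this wedge to $E_1$ and to $E_2$, consists of $E_1$, $E_2$, an annulus joining their meridians, and a 2-cell attached along $r$. It is therefore homotopy equivalent to $Z$. Hence $Z$ is aspherical and $\pi_1(Z)=T_1*_FT_2$.

As $F$ has trivial centre, it contains neither $(mx)^3$ nor $(my)^3$. So, for $p>0$ and any $q$, the element $\ell^pm^q$ is an alternating product of elements of $T_1-F$ and $T_2-F$, and is non-trivial. Also $m$ has infinite order. Thus $\pi_1(\partial E)$ injects into $\pi_1(Z)$. It clearly injects into $\mathbb Z\times\pi_1(C_k)$, so Whitehead's theorem applied to (2) shows that $X_k$ is aspherical. $\square$

## 3. A reminder of twisted Betti numbers and signatures

A homomorphism $\pi_1(X)\to SL_2(\mathbb C)$ makes $V=\mathbb C^2$ into a local system on $X$; write $h^i(X)=\dim H^i(X;V)$. For a finite complex, $\sum(-1)^ih^i(X)=2\chi(X)$. The determinant is an invariant non-singular bilinear form on $V$. So, for a closed oriented 4-manifold $W$, Poincaré duality gives non-singular cup product pairings
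$$H^i(W;V)\times H^{4-i}(W;V)\to H^4(W;\mathbb C)=\mathbb C .$$

Given instead a homomorphism $\phi$ from $\pi_1(X)$ to a group $Q$, let $\beta_i(X;Q)$ be the von Neumann dimension of the $i$th homology of $X$ with coefficients in the group von Neumann algebra of $Q$. For a group $G$ write $\beta_i(G;Q)$ for $\beta_i(K(G,1);Q)$, and write $\beta_i(G)$ when $\phi$ is the identity. The following facts can be found in [16, Chapters 1 and 6].

(i) Dimension is additive in exact sequences, and $\sum(-1)^i\beta_i(X;Q)=\chi(X)$ for a finite complex.

(ii) For connected $X$, $\beta_0(X;Q)$ is the reciprocal of the order of the image of $\phi$. It is zero if that image is infinite.

(iii) For a compact oriented 4-manifold, $\beta_i(X;Q)=\beta_{4-i}(X,\partial X;Q)$.

(iv) The numbers are unchanged if $Q$ is replaced by a larger group.

(v) Every $\beta_i(G)$ is zero if $G$ is infinite and amenable, and $\beta_1(G)$ is at most the number of generators of $G$.

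Compact topological manifolds have the homotopy type of finite Poincaré pairs, so all this applies to them. The natural map $X\to K(\pi_1(X),1)$ is 2-connected. With any local coefficients it therefore induces isomorphisms in degrees 0 and 1, a surjection on $H_2$ and an injection on $H^2$.

The last section uses the invariant $\rho(Y,\phi)$ of Cheeger and Gromov, defined for a closed oriented 3-manifold $Y$ and a homomorphism $\phi:\pi_1(Y)\to Q$. It is the difference between the $\eta$-invariant of the covering determined by $\phi$, taken per fundamental domain, and that of $Y$. It changes sign with the orientation, and is unchanged if $Q$ is enlarged. It has the following further properties.

(vi) If $Y=\partial W$ and $\phi$ extends over $W$, then $\rho(Y,\phi)$ is the $L^2$-signature of $W$ minus its ordinary signature. Here $W$ may be topological, and $\rho$ is summed over the components of $Y$ [4, Section 5].

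(vii) For each $Y$ there is a bound for $|\rho(Y,\phi)|$ that is independent of $Q$ and $\phi$ [3].

(viii) If $Y'$ is the double cover given by a surjection $\theta:\pi_1(Y)\to\mathbb Z/2$, then $\rho(Y,\mathrm{id})=\rho(Y,\theta)+\frac12\rho(Y',\mathrm{id})$. This is immediate from the definition.

(ix) If $n>0$ and $\phi$ maps $\pi_1(L(n,1))$ onto $\mathbb Z/d$, then [1, Lemma 3.1] gives
$$\pm\rho(L(n,1),\phi)=\frac1d\sum_{a=1}^{d-1}\Big(\frac{2na(d-a)}{d^2}-1\Big)=\frac n3\Big(1-\frac1{d^2}\Big)-\frac{d-1}{d}.$$

## 4. Arbitrary balanced perfect groups

The groups of Theorem 1 have no fourth cohomology. The next lemma shows that their second cohomology must then be counted twice in any closed 4-manifold.

**Lemma 2.** *Let $X$ be a finite complex with $H^4(X;\mathbb C)=0$, and let $V$ be the local system given by a homomorphism $\pi_1(X)\to SL_2(\mathbb C)$. Suppose that $W$ is a closed oriented 4-manifold and that a map $W\to X$ induces, with coefficients in $V$, isomorphisms on $H^0$ and $H^1$ and an injection on $H^2$. Then*
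$$\chi(W)\ \ge\ h^0(X)-h^1(X)+h^2(X).$$

*Proof* The cup product of two classes coming from $H^2(X;V)$ comes from $H^4(X;\mathbb C)$, and so is zero. Thus the image of $H^2(X;V)$ is contained in its own annihilator under a non-singular pairing, and $h^2(W)\ge 2h^2(X)$. By duality,
$$2\chi(W)=2h^0(W)-2h^1(W)+h^2(W),$$
and the inequality follows. $\square$

**Theorem 3.** *Let $G$ be a perfect group with a finite balanced presentation. There is a compact contractible 4-manifold $M$, with $M\times I$ a 5-ball, and there are smooth embeddings $e_0,e_1,e_2,\dots$ of $M$ in $S^4$, such that the groups $\Gamma_k=\pi_1(S^4-e_kM)$ have the following properties. The group $\Gamma_0$ is $G$, every $\Gamma_k$ has $G$ as a free factor, and*
$$\operatorname{def}\Gamma_k=-k,\qquad b(\Gamma_k)=2k .$$
*In particular, for $k\geq1$, $\Gamma_k$ is not the fundamental group of any homology 4-sphere. When $G$ is trivial, $M$ can be taken to be a Mazur manifold and all the complements to be aspherical.*

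*Proof* By [13, Theorem 3] there is a compact contractible $M'\subset S^4$ with $\pi_1(S^4-M')\cong G$ and with $M'\times I$ a 5-ball. If $G$ is trivial, take $M'$ to be a ball. Let $M''$ be the manifold of Theorem 1, and let $M$ be the boundary connected sum of $M'$ and $M''$. Then $M\times I$ is a 5-ball.

Any embedding of $M''$ gives one of $M$: place $M'$ and $M''$ in disjoint 4-balls, preserving orientations, and join them by a 1-handle. The core of that handle has codimension three, so the group of the complement is the free product of the two groups. For $e_0$ use an embedding of $M''$ with contractible complement. For $e_k$, with $k\ge1$, use that of Theorem 1. Then $\Gamma_0=G$ and $\Gamma_k=G*G_k$. When $M'$ is a ball the complement is just that of $M''$, which gives the last assertion.

The presentation in Theorem 1 shows that $\operatorname{def}\Gamma_k\ge-k$. In view of (1), it remains only to prove that $b(\Gamma_k)\ge2k$ for $k\ge1$.

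Let $\zeta=e^{\pi i/5}$. Send $m$ and every $u_i$ to $A(\zeta)$, and send $x$ and $y$ to $B(\zeta)$. By (4), both $(mx)^3$ and $(my)^3$ go to $-I$, so $\ell$ goes to $I$. The eigenvalues of $B(\zeta)$ are $\zeta^{\pm1}$, so $B(\zeta)^5=-I$ and the relation $x^4(my)^3=y^9$ is respected. The other relations are clear. This defines a homomorphism $G_k\to SL_2(\mathbb C)$, and hence a local system $V$ on $X_k$.

On the torus $\partial E$ the element $\ell$ acts trivially and $m$ acts without the eigenvalue 1. By the Künneth theorem $H^*(\partial E;V)=0$. Both $Z$ and $C_k$ have the homotopy type of 2-complexes. Hence the Mayer–Vietoris sequence of (2) and the Künneth theorem give
$$H^3(X_k;V)\cong H^3(S^1\times C_k;V)\cong H^2(C_k;V).$$

Over $C_k$ the system $V$ is the sum of two systems of rank one, in which every meridian acts as $t=\zeta$ or as $t=\zeta^{-1}$. Every Fox derivative of a relator of (3) evaluates to zero or to $\pm(1-t+t^2-t^3+t^4)$, and this vanishes at $\zeta^{\pm1}$. So, for either system, the 1-cocycles form a space of dimension $k+1$ and the coboundaries a space of dimension 1. Thus $H^1$ has dimension $k$. As $H^0=0$ and $\chi(C_k)=0$, the dimension of $H^2$ is also $k$. Therefore $h^3(X_k)=2k$.

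Now $X_k$ is acyclic and has non-empty boundary, so $\chi(X_k)=1$ and $h^4(X_k)=0$. It follows that
$$h^0(X_k)-h^1(X_k)+h^2(X_k)=2+2k. \tag{5}$$

Let $W$ be any closed 4-manifold with fundamental group $\Gamma_k$. It is orientable, since $\Gamma_k$ is perfect. As $X_k$ is aspherical there is a 2-connected map $W\to K(G,1)\vee X_k$. Compose this with the retraction onto $X_k$. With coefficients in $V$, the retraction induces a split injection on $H^i$, with cokernel the reduced cohomology $\widetilde H^i(G;\mathbb C^2)$ for the trivial action. That cokernel is zero for $i\le1$, because $G$ is perfect. Lemma 2 and (5) now give $\chi(W)\ge2+2k$. Since $\chi(W)=2+b_2(W)$, this means that $b_2(W)\ge2k$. $\square$

The first counter-example is thus $G_1$, an acyclic group with four generators, five relations and a finite 3-dimensional classifying space. The dimension cannot be reduced. If a complement group has a finite 2-dimensional classifying space, that space is acyclic. The group then has a balanced presentation, and $b=0$ by (1).

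## 5. Groups that do not occur

A closed aspherical homology 4-sphere becomes an acyclic manifold with the same group when a ball is removed. What distinguishes a complement in $S^4$ from an arbitrary acyclic manifold is that its boundary normally generates its fundamental group.

**Theorem 4.** *Let $M$ be a compact contractible 4-manifold, embedded in $S^4$ with locally flat boundary. Let $X$ be the closure of its complement, and suppose that $G=\pi_1(X)$ maps onto a non-trivial group $Q$. Then the image $H$ of $\pi_1(\partial X)$ in $Q$ has at least 60 elements, and*
$$\beta_2(G;Q)\ \le\ \beta_2(X;Q)\ \le\ 1+2\beta_1(G;Q)+\frac1{|H|}.$$
*In particular, every non-trivial torsion-free complement group satisfies $\beta_2(G)-2\beta_1(G)\le1$.*

*Proof* Both $M$ and $S^4$ are simply connected. By the Van Kampen theorem the image of $\pi_1(\partial X)$ normally generates $G$, and so $H$ is non-trivial. As $\partial X$ is a homology 3-sphere, $H$ is perfect. Hence $|H|\ge60$.

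Omit $Q$ from the notation. By (iii), $\beta_4(X)=\beta_0(X,\partial X)=0$. By (iii), the exact sequence of the pair and (ii),
$$\beta_3(X)=\beta_1(X,\partial X)\le\beta_1(X)+\beta_0(\partial X)=\beta_1(X)+\frac1{|H|}.$$
Since $\chi(X)=1$, it follows from (i) that
$$\beta_2(X)=1-\beta_0(X)+\beta_1(X)+\beta_3(X)\le1+2\beta_1(X)+\frac1{|H|}.$$
The 2-connected map $X\to K(G,1)$ shows that $\beta_1(X;Q)=\beta_1(G;Q)$ and $\beta_2(X;Q)\ge\beta_2(G;Q)$. For the last statement take $Q=G$; then $H$ is infinite. $\square$

The constant 1 in the last statement is best possible. Higman's group with four generators and four relations [9] is perfect, and so is a complement group by [13]. It is an amalgam of two groups over a free group of rank two. Each of the two is an amalgam, over $\mathbb Z$, of two copies of the soluble group $\langle a,b:b^{-1}ab=a^2\rangle$. It is thus torsion-free. By (iv), (v) and the Mayer–Vietoris sequence, the two groups have all $\beta_i$ zero, and Higman's group has $\beta_1=0$ and $\beta_2=1$.

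Ratcliffe and Tschantz [19] constructed closed smooth aspherical 4-manifolds that are homology 4-spheres.

**Corollary 5.** *Let $\Pi$ be the fundamental group of a closed aspherical homology 4-sphere. No group with $\Pi$ as a free factor is a complement group, even for a locally flat embedding. So infinitely many groups of smooth homology 4-spheres are not complement groups.*

*Proof* The group $\Pi$ is infinite and torsion-free, and the manifold has Euler characteristic 2. So (i), (ii) and (iii) give
$$\beta_2(\Pi)-2\beta_1(\Pi)=2 .$$

Suppose that $G=\Pi*\Lambda$ is a complement group; then $\Lambda$ is perfect. Use the retraction of $G$ onto $Q=\Pi$. The homology of $K(\Pi,1)\vee K(\Lambda,1)$ is the sum of that of $K(\Pi,1)$ and the reduced homology of $\Lambda$ with trivial coefficients. Hence $\beta_1(G;Q)=\beta_1(\Pi)$ and $\beta_2(G;Q)\ge\beta_2(\Pi)$. As $H$ is infinite, Theorem 4 gives $2\le1$, which is absurd.

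Connected sums of copies of an example from [19] provide infinitely many groups, distinct by Grushko's theorem. $\square$

## 6. Manifolds that are hard to knot

So far the group has been prescribed and the manifold chosen to suit it. When the manifold is prescribed, Theorem 4 can be combined with an estimate of signatures.

Let $N$ be a compact connected oriented 3-manifold whose boundary is a torus, with a positively oriented basis $\mu,\lambda$. Let $N(n)$ be the Dehn filling that kills $\lambda\mu^n$. The core of the filling solid torus is homotopic to $\mu$.

**Lemma 6.** *There is a constant $c$, depending only on $N$ and the basis, such that*
$$|\rho(N(n),\phi)|\ge\frac{|n|}4-c$$
*for every $n$ and every homomorphism $\phi$ of $\pi_1(N(n))$ with $\phi(\mu)\ne1$.*

*Proof* Reversing the orientation and inverting $\lambda$ changes the sign of $n$, so assume that $n>0$. Let $d$ be the order of $\phi(\mu)$, so that $2\le d\le\infty$. Write $\approx$ when a difference is bounded independently of the filling coefficients, of $d$ and of the homomorphisms concerned.

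Suppose that $Y$ and $Y'$ are closed oriented 3-manifolds, with homomorphisms of their groups to $Q$ and $Q'$. Suppose that each contains a solid torus, and that the two cores have images of the same order. Amalgamate $Q$ and $Q'$ along the cyclic groups so generated. Attaching $S^1\times D^2\times I$ to $(Y\sqcup Y')\times I$ along the solid tori gives an oriented cobordism, over the amalgam, from $Y\sqcup Y'$ to the union $Y''$ of the two exteriors.

This cobordism has just one 1-handle and one 2-handle. So its second homology, modulo the image of that of $Y\sqcup Y'$, has dimension at most 1, in both the ordinary and the von Neumann sense. Its two signatures therefore have modulus at most 1, and (vi) gives
$$|\rho(Y'')-\rho(Y)-\rho(Y')|\le2. \tag{6}$$

Let $N'$ be another manifold like $N$, and let $\phi'$ be a homomorphism of $\pi_1(N'(n))$ for which $\phi'(\mu)$ also has order $d$. Apply (6) to $N(n)$ and $-N'(n)$, identifying the two filling solid tori so as to match the bases. Then $Y''=N\cup-N'$, which does not depend on $n$. By (vii),
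$$\rho(N(n),\phi)\approx\rho(N'(n),\phi'), \tag{7}$$
with a bound depending only on $N$, $N'$ and their bases.

Now let $N_g$ be the product of a circle $\mu$ with a surface of genus $g$ having one boundary curve $\lambda$. Then $N_g(n)$ is a circle bundle of Euler number $n$, for a suitable sign convention. In $\pi_1(N_1(n))$ the element $\mu$ is central and of infinite order. Let $f_d(n)$ be the $\rho$-invariant of $N_1(n)$ for the quotient by $\mu^d$, or for the identity if $d=\infty$.

Joining $N_1(n)$ and $N_1(n')$ along neighbourhoods of fibres gives $N_2(n+n')$. So, by (6) and (7), there is a constant $c_1$ such that
$$|f_d(n+n')-f_d(n)-f_d(n')|\le c_1$$
for all positive $n$ and $n'$ and all $d$. Then $f_d+c_1$ is subadditive and $f_d-c_1$ is superadditive. Hence $s_d=\lim f_d(n)/n$ exists, and
$$|f_d(n)-s_dn|\le c_1 .$$

If $d$ is finite, let $n$ run through the multiples of $d$ and use (7) to compare $N_1(n)$ with the lens space $N_0(n)$. By (ix),
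$$|s_d|=\tfrac13(1-d^{-2})\ge\tfrac14 .$$

For $d=\infty$, note that $N_1(n)$ is a fibrewise double cover of $N_1(2n)$. By (viii) and (7),
$$f_\infty(2n)\approx f_2(2n)+\tfrac12f_\infty(n).$$
Thus $2s_\infty=2s_2+\frac12s_\infty$, and $|s_\infty|=\frac43|s_2|=\frac13$.

In every case $|s_d|\ge\frac14$, and $\rho(N(n),\phi)\approx f_d(n)\approx s_dn$ by (7). $\square$

**Theorem 7.** *Fix a framed knot $\kappa$ in $S^1\times S^2$ that generates the fundamental group. Let $M_n$ be the Mazur manifold whose 2-handle is attached along $\kappa$ with $n$ extra twists in the framing. There is a constant $c$ such that, for every $n$ and every smooth or locally flat embedding of $M_n$ in $S^4$, the group $G$ of the complement is either trivial or satisfies*
$$\beta_1(G)\ge\frac{|n|}8-c .$$
*In the latter case $G$ needs at least $|n|/8-c$ generators.*

*Proof* Let $N$ be the exterior of $\kappa$, with meridian $\mu$ and with $\lambda$ given by the framing, so that $\partial M_n=N(n)$. Killing $\mu$ in $\pi_1(N)$ leaves $\pi_1(S^1\times S^2)$, which is generated by $\lambda$. So $\mu$ normally generates $\pi_1(\partial M_n)$, and hence its image normally generates $G$.

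Suppose that $G$ is non-trivial. Then the homomorphism $\phi:\pi_1(\partial M_n)\to G$ has $\phi(\mu)\neq1$. The closure $X$ of the complement is acyclic, so its ordinary signature is zero. The modulus of its $L^2$-signature is at most $\beta_2(X;G)$. By (vi) and Theorem 4,
$$|\rho(\partial M_n,\phi)|\le\beta_2(X;G)\le2+2\beta_1(G).$$
Lemma 6 now gives the inequality, and the last statement follows from (v). $\square$

By Gabai's Property R theorem [7], no $M_n$ is a ball unless $\kappa$ is isotopic to $S^1\times\{\mathrm{point}\}$. Yet any given non-trivial group is a knot group of $M_n$ for only finitely many $n$.

Moreover, every $\pi_1(\partial M_n)$ is a quotient of the one finitely generated group $\pi_1(N)$. So, when $|n|$ is large, an embedding of $M_n$ for which $\pi_1(\partial M_n)\to G$ is onto must have $G$ trivial, and hence has contractible complement. That map is onto whenever the complement is built from handles of index at most two, as it is in the construction of [13]. Whether these manifolds have a non-trivial knot group at all is left open.

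## References

[1] A. J. Casson and C. McA. Gordon. On slice knots in dimension three, Proc. Sympos. Pure Math. 32, part 2 (1978) 39–53.

[2] J. C. Cha. Complexity of surgery manifolds and Cheeger–Gromov invariants, Int. Math. Res. Not. (2016) 5603–5615.

[3] J. Cheeger and M. Gromov. Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss–Bonnet theorem for open manifolds, J. Differential Geom. 21 (1985) 1–34.

[4] T. D. Cochran, K. E. Orr and P. Teichner. Knot concordance, Whitney towers and $L^2$-signatures, Ann. of Math. 157 (2003) 433–519.

[5] B. Eckmann. 4-manifolds, group invariants, and $\ell_2$-Betti numbers, Enseign. Math. 43 (1997) 271–279.

[6] R. Fintushel and R. J. Stern. Surfaces in 4-manifolds, Math. Res. Lett. 4 (1997) 907–914.

[7] D. Gabai. Foliations and the topology of 3-manifolds III, J. Differential Geom. 26 (1987) 479–536.

[8] J.-C. Hausmann and S. Weinberger. Caractéristiques d'Euler et groupes fondamentaux des variétés de dimension 4, Comment. Math. Helv. 60 (1985) 139–144.

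[9] G. Higman. A finitely generated infinite simple group, J. London Math. Soc. 26 (1951) 61–64.

[10] J. A. Hillman. *Locally flat embeddings of 3-manifolds in $S^4$*, arXiv:2408.10535.

[11] H. J. Kim. Modifying surfaces in 4-manifolds by twist spinning, Geom. Topol. 10 (2006) 27–56.

[12] P. Kirk and C. Livingston. The geography problem for 4-manifolds with specified fundamental group, Trans. Amer. Math. Soc. 361 (2009) 4091–4124.

[13] W. B. R. Lickorish. Knotted contractible 4-manifolds in $S^4$, Pacific J. Math. 208 (2003) 283–290; arXiv:math/0107227.

[14] C. Livingston. Observations on Lickorish knotting of contractible 4-manifolds, Pacific J. Math. 209 (2003) 319–323; arXiv:math/0111065.

[15] C. Livingston. Four-manifolds of large negative deficiency, Math. Proc. Cambridge Philos. Soc. 138 (2005) 107–115; arXiv:math/0302026, whose numbering is used here.

[16] W. Lück. *$L^2$-invariants: theory and applications to geometry and $K$-theory*, Springer, Berlin (2002).

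[17] B. Mazur. A note on some contractible 4-manifolds, Ann. of Math. 73 (1961) 221–228.

[18] S. Nersisyan. Links of Mazur manifolds and exotica, arXiv:2606.24220.

[19] J. G. Ratcliffe and S. T. Tschantz. Some examples of aspherical 4-manifolds that are homology 4-spheres, Topology 44 (2005) 341–350.

[20] J. H. C. Whitehead. On the asphericity of regions in a 3-sphere, Fund. Math. 32 (1939) 149–166.
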